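\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bN}{\mathbf N}
\newcommand{\bw}{\mathbf w}
\newcommand{\cC}{\mathcal C}

\title{Real Mass Flows In 3D $\mathcal N=2$ SQCD:\\
Exact Duality Vacuum By Vacuum.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Aharony, Giveon-Kutasov and chiral dualities of three
dimensional $\mathcal N=2$ SQCD. The real mass flows between them are
usually tested on the squashed sphere by choosing one vacuum on each
side and sending the mass to infinity. We prove a stronger statement,
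for every direction of the flow and at finite mass. Once the mass is
large enough, the partition function is a finite sum of contour
integrals, one for each vacuum, and the duality identity holds exactly
for each of them separately. The vacua can combine interacting,
topological and Higgs sectors, and they need not dominate the sum. We
also obtain their infrared limits with exponentially small errors. For
the flow from Giveon-Kutasov to Aharony duality this matches all the
vacua, determines when the known limit is the dominant one, and explains
the decoupling of the extra gauge groups found for unequal masses. The
results extend to symplectic and orthogonal groups.
\end{abstract}

\section{Introduction.}

An infrared duality must survive any relevant deformation. A deformed
theory often has several vacua, each with its own low energy theory,
and the duality has to pair all of them with vacua of the other
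description. One duality in the UV therefore contains many dualities in
the IR.

Three dimensional $\mathcal N=2$ SQCD is a good place to make this
precise. Its dualities were found by Aharony \cite{Aharony} without
Chern-Simons (CS) terms, by Giveon and Kutasov \cite{GK} with CS terms,
and by Benini, Closset and Cremonesi \cite{BCC} for chiral matter. Real
masses lead from the first duality to the others \cite{WY,BCC}. On the
squashed sphere $S^3_b$ the dualities become identities between
hyperbolic hypergeometric integrals, which go back to the work of Rains
and van de Bult \cite{Rains,vdB}.

Intriligator and Seiberg \cite{IS} found a flow in the opposite
direction, from Giveon-Kutasov duality at level $-1$ to Aharony duality.
Khan and Tatar \cite{KT} considered some higher levels. For unequal
masses they met extra gauge groups, whose decoupling they left open.
Amariti \cite{Amariti} treated any level, with equal heavy masses, and
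followed the flow on $S^3_b$. He matched two pairs of vacua for unitary
groups, called 1-4 and 2-3, and one pair for symplectic and for
orthogonal groups. Some chiral flows were added in \cite{AK1}.

In these computations one shifts the integration variables to a chosen
vacuum, takes the limit of the integrand, and checks that the divergent
factors of the two sides agree. The same procedure is used in recent
work \cite{planarU,planarSp}. It is known that different vacua compete,
and their weights have been compared in examples
\cite{ARSW,AK2,Willett,Shimizu}. The procedure gives no bound on the
rest of the integral. It also does not explain why an identity should
hold in a vacuum whose contribution is smaller than the corrections to
another one.

More is known when all the vacua are massive. If they are isolated Higgs
vacua, the partition function factorizes into vortex partition functions
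\cite{Pasquetti}, and these match one by one \cite{HYY}. For rational
$b^2$ it is a sum over Bethe vacua, and the duality sends a set of Bethe
roots to its complement \cite{CKW1,CKW2}. In flat space, the Higgs and
topological vacua produced by a Fayet-Iliopoulos (FI) term were matched
in \cite{CK}. These are the closest results to ours, and our map between
vacua is modelled on their complement rule.

In this paper we treat an arbitrary real mass flow of any of these dual
pairs, for any $b>0$. The vacua may contain interacting sectors and may
be joined by Coulomb branches. They are labelled by vectors of
occupation numbers $\bN$, bounded by a vector $\bw$ that is read off
from the flow. To each vacuum we attach a contour integral $Z_\bN(m)$.
For every sufficiently large \emph{finite} mass $m$ we prove
\begin{equation}\label{main}
Z(m)=\sum_{\bN}Z_\bN(m),\qquad
Z_\bN(m)=K(m)\,\widetilde Z_{\bw-\bN}(m),
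\end{equation}
where $K$ contains the singlets and contact terms of the UV duality.
After an explicit exponential is removed, $Z_\bN$ converges to the
partition function of the IR theory. The relations of \cite{Amariti} are
the limits of particular terms of (\ref{main}). The finite masses are
subject only to the mild conditions stated in sections \ref{pf} and
\ref{split}, with one more condition in section \ref{symp} for the
symplectic and orthogonal groups.

The first equation in (\ref{main}) is a contour deformation, similar in
spirit to a thimble decomposition \cite{thimbles}. The second needs a
different idea, since asymptotics at real $m$ cannot give an exact
identity. We continue each $Z_\bN$ to complex $m$, show that different
vacua grow at different rates in the imaginary direction, and separate
them with a theorem of Carlson.

Section \ref{models} recalls the dualities, and section \ref{vacua}
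describes the vacua of a flow. Section \ref{pf} defines the partition
function. Section \ref{split} contains the proof for unitary groups and
the application to the flow from Giveon-Kutasov to Aharony duality.
Sections \ref{symp} and \ref{orth} deal with symplectic and orthogonal
groups, and section \ref{conc} lists what remains open.

\section{The models and their duals.}\label{models}

We consider a $U(N)_k$ theory with $n$ chiral multiplets. We set $q_j=1$
for a fundamental and $q_j=-1$ for an antifundamental, and define
\begin{equation}\label{w}
k_\pm=k\pm\tfrac12\sum_j q_j,\qquad
w=\tfrac12\big(n+|k_+|+|k_-|\big).
\end{equation}
The $k_\pm$ are the effective levels at the two ends of the Coulomb
branch, and gauge invariance requires them to be integers. The integer
$w$ is the Witten index of the abelian theory \cite{IS}. We assume
$w\ge1$ and $0\le N\le w$.

The magnetic theory is $U(w-N)_{-k}$ with charges $-q_j$. It has a meson
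for each pair of a fundamental and an antifundamental, and a monopole
singlet for each of $k_\pm$ that vanishes \cite{BCC}. Aharony duality is
the case $k_+=k_-=0$. Giveon-Kutasov duality is the case
$k_+=k_-\neq0$.

\section{The vacua of a real mass flow.}\label{vacua}

\subsection{Sectors and occupation numbers.}

Let $\mu_j$ be the mass parameters and $\lambda$ the FI parameter. A
flow is a choice of real numbers $u_j,\xi$ and the substitution
\begin{equation}\label{flow}
\mu_j\to\mu_j+u_jm,\qquad \lambda\to\lambda+\xi m .
\end{equation}
When an eigenvalue of the real scalar sits at $ym$, the $j$-th chiral is
light if $y=u_j$. We call these points \emph{walls}. To leading order
the effective FI term is $mF(y)$, with \cite{IS}
\begin{equation}\label{F}
F(y)=\xi+ky+\tfrac12\sum_jq_j|y-u_j| .
\end{equation}
The D-term equation has two kinds of solution, which we call
\emph{sectors}. Each sector $\alpha$ has a location $y_\alpha$ and a
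capacity $w_\alpha$.
\begin{itemize}
\item A \emph{gauge sector} is a zero $y_\alpha$ of $F$ that is a wall
or is isolated. Its theory contains the chirals with $u_j=y_\alpha$, and
its levels $k^\alpha_\pm$ are the right and left slopes of $F$. Its
capacity is given by (\ref{w}). Without chirals it is a pure CS theory.
\item A \emph{Higgs sector} is a chiral $j$ with $q_jF(u_j)>0$. Its
location is $u_j$ and its capacity is $1$.
\end{itemize}
The gauge sectors cut the real line into open \emph{gaps}. If $F$
vanishes at a point of a gap, it vanishes up to the nearest walls, which
are then gauge sectors. So there are two possibilities. Either $F$ has a
constant sign $\sigma=\pm1$ on the gap, or it vanishes on the whole gap.
In the second case we speak of a \emph{Coulomb gap}. It contains no
wall, and its finite ends are walls.

Consider a gap of sign $\sigma$ that contains $n'$ chirals, with slopes
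$k_l,k_r$ at its left and right ends. The slope of $F$ jumps by $q_j$ at
$u_j$, so the gap contains $\frac12(n'+\sigma k_r-\sigma k_l)$ Higgs
sectors. Since $\sigma F>0$, a finite end contributes $-\frac12|k_{l,r}|$
to this number and an infinite end contributes $+\frac12|k_{l,r}|$. In a
Coulomb gap all these terms vanish. Adding up gaps and gauge sectors
gives
\begin{equation}\label{count}
\sum_\alpha w_\alpha=w,\qquad
\sum_{\pm(y_{\alpha'}-y_\alpha)>0}w_{\alpha'}
=\tfrac12\big(n^\alpha_\pm+|k_\pm|-|k^\alpha_\pm|\big).
\end{equation}
In the second formula $\alpha$ is a gauge sector, and $n^\alpha_+$ and
$n^\alpha_-$ count the chirals strictly to its right and left.

Let $\bN=(N_\alpha)$ be a vector of non-negative integers with
$|\bN|=\sum N_\alpha=N$. We call it a \emph{vacuum} if
$N_\alpha\le w_\alpha$ for all $\alpha$. The duality reverses $k$, $\xi$
and the $q_j$, so it reverses $F$ and preserves the sectors and their
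capacities. We will prove that it sends $\bN$ to $\bw-\bN$.

\subsection{The flow from Giveon-Kutasov to Aharony duality.}\label{GKA}

Take $U(N)_{-k}$ with $k\ge1$, with $N_f\ge1$ light flavors and $k$
heavy ones. The heavy fundamentals have $u_j=-1$, the heavy
antifundamentals have $u_j=1$, and $\xi=0$. Then $F$ vanishes on
$[-1,1]$ and has slope $-k$ outside. There are three gauge sectors, at
$y=-1,0,1$, with $\bw=(k,N_f,k)$. The map is
\begin{multline}\label{pmap}
U(p_-)_{-k/2}\times U(N-p_--p_+)_0\times U(p_+)_{-k/2}\\
\longleftrightarrow\quad
U(k-p_-)_{k/2}\times U(N_f-N+p_-+p_+)_0\times U(k-p_+)_{k/2},
\end{multline}
for all $p_\pm$ that make the six ranks non-negative. There are up to
$(k+1)^2$ such pairs. The 1-4 and 2-3 cases of \cite{IS,Amariti} are
$(p_-,p_+)=(0,0)$ and $(k,0)$.

\section{The partition function on the squashed sphere.}\label{pf}

Fix $b>0$ and set
\[
Q=b+b^{-1},\qquad \omega=\tfrac{i}{2}Q,\qquad
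c=\tfrac1{12}(b^2+b^{-2}),\qquad \beta=\pi\min(b,b^{-1}).
\]
Let $\Gamma_h$ be the hyperbolic gamma function with periods $ib$ and
$i/b$, and let $g(z)=\Gamma_h(\omega+z)$. We use the following
properties \cite{Ruijsenaars,vdB}. First,
\begin{equation}\label{diff}
g(z)g(-z)=1,\qquad
g(z+\tfrac i2b^{\pm1})=2\cosh(\pi b^{\pm1}z)\,g(z-\tfrac i2b^{\pm1}).
\end{equation}
The poles of $g$ are at
$-\omega-ib\mathbb Z_{\ge0}-ib^{-1}\mathbb Z_{\ge0}$, and the first one
is simple with residue $i/2\pi$. Finally, for $\pm\re z\ge\theta>0$,
\begin{equation}\label{asym}
g(z)=\exp\Big(\mp\frac{i\pi}2(z^2+c)+r(z)\Big),\qquad
|r(z)|\le C_\theta(1+|\im z|)\,e^{-\beta|\re z|}.
\end{equation}
For bounded $\im z$ this is the standard estimate. The general case
follows from (\ref{diff}), because a shift by $ib$ changes $r$ by
$O(e^{-2\pi b|\re z|})$.

The contribution of one eigenvalue is
\begin{equation}\label{f}
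f(x)=e^{-i\pi kx^2-2\pi i\lambda x}\prod_jg\big(q_j(x-z_j)\big),
\qquad z_j=\mu_j+\tfrac12q_j\omega .
\end{equation}
Our $\lambda$ is half of the one in \cite{Amariti}, and it can be
complex. The $j$-th chiral has R-charge
$\Delta_j=\frac12-2q_j\im\mu_j/Q$. We assume throughout that
$0<\Delta_j<1$. Its poles then lie on the line $\re x=\re\mu_j$, in the
half plane $q_j\im x<0$.

We need the behaviour of $f$ on vertical lines. For real $X$ put
\[
D(X)=kX+\re\lambda+\tfrac12\sum_jq_j|X-\re\mu_j| .
\]
Then (\ref{asym}) gives
\begin{equation}\label{vert}
\log|f(X+it)|\le2\pi tD(X)
+C_\theta|t|\sum_je^{-\beta|X-\re\mu_j|}+O(1+|X|).
\end{equation}
The last term is uniform in $t$, and $C_\theta$ depends only on $\theta$
and $b$. The bound requires $|X-\re\mu_j|\ge\theta$ only for the $j$
with $q_jt<0$. The other factors have no poles in that half plane, and
(\ref{diff}) bounds them by $e^{C|t|+O(1)}$ across their vertical lines.

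At the two ends of the real axis $f$ is asymptotically proportional to
$e^{-i\pi k_\pm x^2-2\pi i\ell_\pm x}$, where
$\ell_\pm=\lambda\mp\frac12\sum_jq_jz_j$. We require $\re\ell_\pm\ne0$
when $k_\pm=0$. The contour $\cC$ consists of a long segment $[-L,L]$
and two vertical half lines attached to its ends. The half line at $X=\pm
L$ lies in the half plane $D(X)\im x<0$. All contours run from left to
right. The partition function is
\begin{equation}\label{Z}
Z_N=\frac1{N!}\int_{\cC^N}V(x)\prod_{i=1}^Nf(x_i)\,dx_i,\qquad
V=\prod_{i<j}4\sinh\big(\pi b(x_i-x_j)\big)\sinh\frac{\pi(x_i-x_j)}b .
\end{equation}
The function $V$ is a finite sum of exponentials $e^{a\cdot x}$ with real
$a$. It is therefore bounded along vertical lines, and contours can be
deformed one variable at a time. By (\ref{vert}) the integral converges
absolutely and does not depend on $L$.

This is the usual partition function. If $k_\pm\ne0$, the half line at
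$\pm L$ can be rotated to the customary tilted ray. If $k_\pm=0$, it can
be rotated to the real axis when $\mp\im\lambda$ is large, for either
sign of $\re\ell_\pm$. Thus (\ref{Z}) is the analytic continuation of the
usual integral. As a function of $\lambda$ it extends to the plane cut
along at most two vertical half lines.

We now state the duality. Put $s_\pm=\sgn k_\pm$, with $\sgn0=0$, and
\begin{equation}
\hat\lambda=\lambda-\frac\omega4\big(|k_+|-|k_-|\big),\qquad
v_\pm=\frac\omega2(w-2N)+\frac12\sum_jq_j\mu_j\mp\hat\lambda .
\end{equation}
A tilde denotes the theory with the same $\mu_j$ and with $k$, $q_j$ and
$\hat\lambda$ reversed. Then
\begin{equation}\label{dual}
Z_N=K\,\widetilde Z_{w-N},\qquad
K=e^{-i\pi P/2}\prod_{q_j=1,\;q_l=-1}g(\mu_l-\mu_j)
\prod_{\pm:\;k_\pm=0}g(v_\pm),
\end{equation}
with the contact terms
\begin{multline}\label{P}
P=2\hat\lambda\sum_j\mu_j+\sum_\pm\Big[k_\pm\sum_{q_j=\pm s_\pm}
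(\mu_j^2+c)-s_\pm(v_\pm^2+c)\Big]\\
+\frac c2(s_++s_-)k_+k_--2kw\Big(\frac{\omega^2}4+c\Big).
\end{multline}
For $k_+=k_-=0$ this is the Aharony identity, proved in
\cite[\S5.5]{vdB}. Both of its sides converge on the real axis when
$|\im v_\pm|<Q/2$, and it extends from there by analyticity. The other
cases are those of \cite{vdB,BCC}. We derive them in our conventions in
section \ref{down}. Under our assumptions $K$ is finite and nonzero,
since $|\im(\mu_l-\mu_j)|<Q/2$, and
\begin{equation}\label{vl}
v_\pm=\mp\ell_\pm-N\omega\qquad\text{when }k_\pm=0 .
\end{equation}
In particular $Z_w\ne0$.

\section{Splitting the partition function along the flow.}\label{split}

From now on $f$, $D$, $Z_N$ and $K$ include the substitution
(\ref{flow}), while $\mu_j$, $z_j$ and $\lambda$ denote the finite parts.
We call the finite parts \emph{admissible} if
\begin{itemize}
\item[(a)] $\re\lambda\ne\frac12\sum_j\sgn(y-u_j)\,q_j\re\mu_j$ for $y$
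in any Coulomb gap;
\item[(b)] $\re\mu_j\ne\re\mu_l$ whenever $j$ is a Higgs sector, $l\ne j$
and $u_l=u_j$.
\end{itemize}
These conditions remove finitely many hyperplanes, and they are the same
for the two dual theories. We assume them throughout. Below, $C$ and
$\delta$ denote positive constants independent of $m$.

\subsection{The contribution of one vacuum.}

Fix a location $y$ and put $\sigma_j=\sgn(y-u_j)$. We apply (\ref{asym})
to the chirals with $u_j\ne y$ and obtain
\begin{equation}\label{local}
f(ym+x)=e^{-2\pi i(\Theta_y(m)+mF(y)x)}\,f_y(x)\,e^{\rho},\qquad
|\rho|\le C\big(1+|\im m|+|\im x|\big)e^{-\delta\re m}.
\end{equation}
This holds for complex $m$, provided that $\re m$ is large and $\re x$ is
bounded. Here $f_y$ is the function (\ref{f}) for the chirals with
$u_j=y$, with level $k+\frac12\sum\sigma_jq_j$ and FI parameter
$\lambda_y=\lambda-\frac12\sum\sigma_jq_jz_j$, and
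\begin{equation}\label{Theta}
\Theta_y(m)=\frac k2y^2m^2+(\lambda+\xi m)ym
+\frac14\sum_j\sigma_jq_j\Big[\big((y-u_j)m-z_j\big)^2+c\Big].
\end{equation}

We attach a contour $\cC_\alpha$ to each sector. For a gauge sector it is
the contour of the theory $f_{y_\alpha}$, translated by $y_\alpha m$. For
a Higgs sector $j$ it is a hairpin, translated by $u_jm$. The hairpin
consists of the real segment $|x-\re\mu_j|\le\theta$ and of two vertical
half lines in the half plane $q_j\im x<0$. By (b) we can take $\theta$ so
small that the lines of the other chirals stay at distance at least
$\theta$ from it. Neither $L$ nor $\theta$ depends on $m$. We define
\begin{equation}\label{ZN}
Z_\bN(m)=\frac1{\prod_\alpha N_\alpha!}
\int_{\prod_\alpha\cC_\alpha^{N_\alpha}}V(x)\prod_{i=1}^Nf(x_i)\,dx_i .
\end{equation}
By (\ref{vert}) and (\ref{local}) this integral converges, and is
holomorphic in $m$, in a half plane $\re m\ge m_0$. In all that follows
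$m_0$ can be chosen locally uniformly in the admissible parameters.

\begin{proposition}\label{sum}
For large real $m$ we have $Z_N=\sum_{|\bN|=N}Z_\bN$.
\end{proposition}

\begin{proof}
Take the segment of $\cC$ long enough to contain the segments of all the
$\cC_\alpha$, and remove these from it. Each remaining interval lies in a
gap, rescaled by $m$. We claim that on such an interval $D$ has a fixed
sign, and $2\pi|D|$ exceeds the coefficient of $|t|$ in (\ref{vert}).

In a gap of sign $\sigma$ we have $D(X)=mF(X/m)+O(1)$, uniformly in $X$
and $m$. The slopes of $F$ at the finite ends of the gap are nonzero
integers, and away from these ends $\sigma F$ is bounded below by a
positive constant. Hence $\sigma D\ge L-O(1)$ for large $m$, while the
coefficient of $|t|$ is at most $nC_\theta$. In a Coulomb gap $D$ is a
constant independent of $m$, which is nonzero by (a), and the coefficient
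of $|t|$ is $O(e^{-\beta L})$. In both cases the claim holds for a large
fixed $L$.

The only poles in the half plane $D\im x<0$ over a gap are those of the
Higgs sectors, and they lie over the removed segments. By Cauchy's
theorem each remaining interval can be replaced by the two vertical half
lines at its ends. The two outermost half lines cancel those of $\cC$.
The others complete the removed segments to the contours $\cC_\alpha$.
So $\cC$ can be replaced by $\sum_\alpha\cC_\alpha$ in each variable, and
the result follows from the symmetry of the integrand.
\end{proof}

To state the IR limit, let $N_y$ be the total occupation number at $y$.
Let $N_{<y}$ and $N_{>y}$ be the totals to its left and right. We shift
the FI parameter of $f_y$ to
\begin{equation}\label{shift}
\lambda_y+\omega(N_{<y}-N_{>y}).
\end{equation}
At a gauge sector, let $Z^{(y)}$ be the partition function of this theory
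with rank $N_y$. At a wall with Higgs sectors, let $Z^{(y)}$ be the
integrand $V\prod f_y$ evaluated at the first poles
$x_j=\mu_j-\frac12q_j\omega$ of the occupied sectors, with the singular
factors omitted. By (b) this last number is finite and nonzero.

\begin{proposition}\label{limit}
If $N_j\le1$ for all Higgs sectors, then for real $m\to\infty$
\begin{equation}
Z_\bN=e^{E_\bN(m)}\Big(\prod_yZ^{(y)}+O(e^{-\delta m})\Big),
\end{equation}
where
\begin{equation}\label{E}
E_\bN=-2\pi i\sum_yN_y\Theta_y-2\pi im\sum_{j\ \rm Higgs}N_jF(u_j)x_j
+\pi Qm\sum_{y<y'}N_yN_{y'}(y'-y).
\end{equation}
\end{proposition}

\begin{proof}
Insert (\ref{local}) in (\ref{ZN}). Two eigenvalues $ym+x$ and $y'm+x'$
with $y<y'$ contribute to $V$ the factor
$e^{\pi Q((y'-y)m+x'-x)}(1+O(e^{-\delta m}))$, uniformly on the contours.
Since $\pi Q=-2\pi i\omega$, this gives the last term of (\ref{E}) and
the shift (\ref{shift}).

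In each Higgs variable, move the segment of the hairpin a fixed distance
past $x_j$, stopping before the next pole. With our orientation, the
residue replaces the singular factor by $1$. On the new hairpin
\[
\big|e^{-2\pi imF(u_j)(x-x_j)}\big|
=e^{-2\pi m|F(u_j)|\,|\im(x-x_j)|},
\]
so its contribution is $O(e^{-\delta m})$. In the remaining variables
$f_y$ decays exponentially, and $|e^\rho-1|\le|\rho|e^{|\rho|}$.
Replacing $e^\rho$ by $1$ therefore costs $O(e^{-\delta m})$.
\end{proof}

\subsection{Flowing down from Aharony duality.}\label{down}

We first use these propositions to obtain (\ref{dual}) from the Aharony
identity, along the flows of \cite{BCC}. Given a theory, add $|k_+|$
chirals of charge $-s_+$ and mass $m$, and $|k_-|$ chirals of charge
$s_-$ and mass $-m$. Set the level to zero and the FI parameter to
$\hat\lambda+\frac12(k_+-k_-)m$. This is an Aharony theory with $w$
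flavors. Its only sector is $y=0$, where $f_0$ is the given theory. From
(\ref{Theta}),
\begin{equation}\label{T0}
4N\Theta_0-4(w-N)\widetilde\Theta_0
=2kw\Big(m^2+\frac{\omega^2}4+c\Big)+(|k_+|+|k_-|)(w-2N)\omega m .
\end{equation}
By (\ref{asym}), the Aharony prefactor is asymptotic to the light
singlets times $e^{-i\pi Y(m)/2}$, where
\begin{multline*}
Y(m)=\big(2\hat\lambda+(k_+-k_-)m\big)\Big(\sum_j\mu_j+(|k_+|-|k_-|)m\Big)
+\tfrac12(s_++s_-)k_+k_-(4m^2+c)\\
+\sum_\pm\Big[k_\pm\sum_{q_j=\pm s_\pm}\big((\mu_j\mp m)^2+c\big)
-s_\pm\big((v_\pm-k_\pm m)^2+c\big)\Big].
\end{multline*}
Write the restricted sums as $\frac12\sum_j(1\pm s_\pm q_j)$ and use
$\sum_jq_j=k_+-k_-$. This gives
\[
Y(m)-Y(0)=2kwm^2+(|k_+|+|k_-|)(w-2N)\omega m .
\]
The dependence on $m$ cancels against (\ref{T0}), and the constant that
is left is (\ref{P}). This proves (\ref{dual}).

\subsection{Separating the vacua.}

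We call a function $h(m)$ \emph{tame} if it is holomorphic in a right
half plane and, for every $\varepsilon>0$, there are $s,C>0$ such that
\begin{equation}
|h(m)|\le e^{C\re m+\varepsilon|\im m|}\qquad\text{for }\re m\ge s .
\end{equation}
Sums and products of tame functions are tame. To each sector we assign
the real polynomial $\Phi_\alpha=A_\alpha m^2+B_\alpha m$. Here
$A_\alpha$ is the coefficient of $m^2$ in $\Theta_{y_\alpha}$, and
\begin{equation}\label{B}
B_\alpha=y_\alpha\re\lambda-\frac12\sum_lq_l|y_\alpha-u_l|\re\mu_l
+\begin{cases}F(u_j)\re\mu_j&\text{for the Higgs sector }j,\\
0&\text{for a gauge sector.}\end{cases}
\end{equation}
The magnetic theory has $\widetilde\Phi_\alpha=-\Phi_\alpha$. We write
$\bN\cdot\Phi=\sum_\alpha N_\alpha\Phi_\alpha$.

\begin{lemma}\label{tame}
The function $e^{2\pi i\,\bN\cdot\Phi}Z_\bN$ is tame. There is a real
polynomial $\Phi_*=A_*m^2+B_*m$, independent of $N$, such that
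$e^{2\pi i\Phi_*}K$ is tame.
\end{lemma}

\begin{proof}
We bound the factors of the integrand in the form (\ref{local}). On the
contours $|V|\le e^{C\re m}$. What remains of $e^{-2\pi i\Theta_y}$ after
the phase is removed is a constant times $e^{am}$ with $a$ real. For
large $\re m$ we have
$|e^\rho|\le e^{\varepsilon(1+|\im m|+|\im x|)}$, and in a gauge sector
the growth in $\im x$ is absorbed by the decay of $f_y$. On a hairpin,
\[
\big|e^{-2\pi imF(u_j)(x-\re\mu_j)}\big|
\le\exp\Big(2\pi|F(u_j)|\big(\theta|\im m|-\re m\,|\im x|\big)\Big).
\]
By Cauchy's theorem we can make $\theta$ as small as we like without
changing the integral, at the price of increasing $\re m$. This proves
the first statement.

By (\ref{asym}), $K$ is a tame function times $e^{i\pi P'}$, where $P'$
is a quadratic polynomial with real coefficients in the deformed
$\mu_j$, $\hat\lambda$ and $v_\pm$. The coefficient of $m^2$ in $P'$ is
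real. The coefficient of $m$ is a real combination of the finite parts of
these variables. The rank enters only through an imaginary shift of
$v_\pm$, so it does not affect the real part of this coefficient.
\end{proof}

\begin{lemma}\label{indep}
Let $\phi_1,\dots,\phi_p$ be distinct real polynomials of degree at most
two, without constant term, and let $h_1,\dots,h_p$ be tame. If
$\sum_ae^{i\phi_a}h_a=0$ for all large real $m$, then every $h_a$
vanishes identically.
\end{lemma}

\begin{proof}
We use Carlson's theorem in the following form \cite[\S5.8]{Titchmarsh}.
A function that is holomorphic and $O(e^{C|m|})$ in a closed right half
plane, and decays exponentially in both directions along its boundary,
is zero.

The case $p=1$ is trivial, so let $p\ge2$. The relation extends to a half
plane by analyticity, and $|e^{i\phi_a(s+it)}|=e^{-t\phi_a'(s)}$. The
$\phi_a'$ are distinct affine functions. After relabelling, there is
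$\gamma>0$ such that $\phi_a'(s)-\phi_1'(s)\ge3\gamma$ for all $a>1$ and
all large $s$. Apply tameness with $\varepsilon=\gamma$ and fix a large
$s$. From $h_1=-\sum_{a>1}e^{i(\phi_a-\phi_1)}h_a$ we get
$h_1(s+it)=O(e^{-2\gamma t})$ for $t\ge0$. For $t\le0$, tameness gives
$h_1(s+it)=O(e^{\gamma|t|})$. Hence $h_1(m)e^{-3i\gamma m/2}$ is
$O(e^{-\gamma|t|/2})$ on the whole line $\re m=s$. By Carlson's theorem
$h_1=0$, and we conclude by induction on $p$.
\end{proof}

It remains to show that different vacua have different phases. There can
be more sectors than parameters in $F$, so this needs an argument. It
rests on the sign in the definition of a Higgs sector.

\begin{lemma}\label{sep}
Let $\nu=(\nu_\alpha)$ be a nonzero real vector with
$\sum_\alpha\nu_\alpha=0$. Then $\sum_\alpha\nu_\alpha B_\alpha$ is a
nonzero linear form in $\re\lambda$ and the $\re\mu_j$.
\end{lemma}

\begin{proof}
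Suppose that the form is zero, and let
$H(y)=\sum_\alpha\nu_\alpha|y-y_\alpha|$. The coefficient of $\re\lambda$
gives $\sum\nu_\alpha y_\alpha=0$, so $H$ vanishes for large $|y|$. The
coefficient of $\re\mu_j$ gives
\begin{equation}\label{H}
H(u_j)=\begin{cases}2\nu_j|F(u_j)|&\text{if $j$ is a Higgs sector,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Let $y_0$ be the leftmost location of a sector with $\nu_\alpha\ne0$.
Then $H=0$ on $(-\infty,y_0]$, so by (\ref{H}) this sector is a gauge
sector. We may assume that its coefficient is positive.

Consider the gap $(y_0,y_1)$ to its right. The function $H$ enters it
with positive slope. By (\ref{H}), a Higgs sector at a point where $H>0$
has $\nu_j>0$, and so it increases the slope. Therefore $H$ increases
throughout the gap. It follows that $y_1$ is finite and that $H>0$ on
$(y_0,y_1]$.

A chiral with $u_j=y_1$ would not be a Higgs sector and would force
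$H(y_1)=0$. So $y_1$ is not a wall, and the gap is not a Coulomb gap. Let
$\sigma$ be its sign. The function $\sigma F$ is positive inside the gap
and zero at both ends, so it is not convex. Hence the gap contains a
chiral with $\sigma q_j=-1$. This chiral is not a Higgs sector, and
(\ref{H}) gives $H(u_j)=0$, a contradiction.
\end{proof}

\subsection{The duality in each vacuum.}

\begin{theorem}\label{thm}
Fix any flow (\ref{flow}) and admissible parameters. For all sufficiently
large $m$ and all $\bN$ with $|\bN|=N$,
\begin{equation}\label{exact}
Z_\bN(m)=\begin{cases}
K(m)\,\widetilde Z_{\bw-\bN}(m)&\text{if $N_\alpha\le w_\alpha$ for all
$\alpha$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Assume first that $\nu\cdot\Phi\ne0$ for every nonzero integer vector
with $\sum\nu_\alpha=0$ and $|\nu_\alpha|\le2w$. By Lemma \ref{sep} this
removes finitely many hyperplanes. Apply Proposition \ref{sum} and Lemma
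\ref{tame} to both sides of (\ref{dual}). The result is
\begin{equation}\label{both}
\sum_{|\bN|=N}e^{-2\pi i\,\bN\cdot\Phi}\,h_\bN
=\sum_{|\bN'|=w-N}e^{-2\pi i(\Phi_*-\bN'\cdot\Phi)}\,h'_{\bN'},
\end{equation}
where $h_\bN$ and $h'_{\bN'}$ are tame. The terms on the left are the
$Z_\bN$, and those on the right are the $K\widetilde Z_{\bN'}$.

We determine $\Phi_*$ from the case $N=w$. The right side then has one
term, with phase $\Phi_*$. The phases on the left are distinct, and by
(\ref{count}) the vector $\bw$ occurs among them. For $\bN=\bw$ every
gauge sector has full rank, so its partition function is nonzero by
(\ref{dual}). Proposition \ref{limit} shows that $h_\bw$ is not zero.
Lemma \ref{indep} then forces $\Phi_*=\bw\cdot\Phi$.

Since $\Phi_*$ does not depend on $N$, for every rank the term $\bN'$ in
(\ref{both}) has phase $(\bw-\bN')\cdot\Phi$. Two terms of (\ref{both})
have the same phase only if they are on opposite sides and
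$\bN'=\bw-\bN$. Lemma \ref{indep} now gives (\ref{exact}), including the
vanishing of the terms that have no partner.

By analyticity (\ref{exact}) holds in the whole half plane
$\re m\ge m_0$. Since $m_0$ is locally uniform, continuity in the
parameters removes the assumption made at the start.
\end{proof}

In the IR limit each gauge sector is paired with its own dual in the
sense of (\ref{dual}). For the ranks, levels and charges this is clear.
For the FI parameters, add (\ref{shift}) to its magnetic counterpart and
use (\ref{count}). The sum is
$\frac\omega2(|k^\alpha_+|-|k^\alpha_-|)$, which says that $\hat\lambda$
is reversed in that sector.

\subsection{The 1-4 and 2-3 cases, and the other vacua.}\label{dom}

We return to the flow of section \ref{GKA}, and write $Z_{p_-,p_+}$ for
the contribution of the electric vacuum in (\ref{pmap}). Theorem
\ref{thm} gives an exact identity for each of these vacua. There are no
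Higgs sectors, so the heavy masses may be equal, as they are in
\cite{Amariti}.

The monopoles of Aharony duality appear as follows. By (\ref{vl}) and
(\ref{shift}), two gauge sectors at the ends of a Coulomb gap have
opposite values of the parameter $v$ that faces the gap. The duality also
reverses $v$. In the 1-4 case the two outer magnetic factors have full
rank, so (\ref{dual}) evaluates them as contact terms times $g(v_-)$ and
$g(v_+)$, where $v_\pm$ belong to the electric $U(N)_0$ theory. This is
the mechanism found in \cite{IS,Amariti}.

We can now decide which vacuum dominates. Let $R_\pm=1+2\im v_\pm/Q$ be
the R-charges of the monopoles of that $U(N)_0$ theory. For real
$\lambda$ and a common quark R-charge $\Delta$, both equal
$N_f(1-\Delta)-N+1$. From (\ref{Theta}) we have
$\Theta_{\pm1}-\Theta_0=\pm\ell_\pm m+{\rm const}$, with $\ell_\pm$ those
of $f_0$. Then (\ref{E}) and (\ref{vl}) give
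\begin{equation}\label{weights}
\re\big(E_{p_-,p_+}-E_{0,0}\big)
=-\pi Qm\sum_\pm p_\pm(R_\pm+p_\pm-1)+{\rm const}.
\end{equation}

The coefficients of these exponentials are nonzero for generic real parts
of the parameters. To see this, take any of the three IR theories, with
distinct $\re\mu_j$, and apply the flow $u_j=0$, $\xi=\pm1$. For a
suitable sign it has only Higgs sectors. Proposition \ref{limit} and
Lemmas \ref{tame}--\ref{sep} show that its partition function is
generically not identically zero in $\lambda$. Being analytic in the cut
$\lambda$ plane, it has only isolated zeros. We can therefore read off
the following from (\ref{weights}).

\begin{corollary}
Let the real parts of the parameters be generic.
\begin{enumerate}
\item If $1\le N\le N_f$ and $R_\pm>0$, then
$Z_N=Z_{0,0}\big(1+O(e^{-\pi Qm\min R_\pm})\big)$.
\item If $1\le N\le N_f$ and $R_+<0$ or $R_-<0$, the 1-4 term $Z_{0,0}$
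is exponentially smaller than $Z_{0,1}$ or $Z_{1,0}$ respectively.
\item If $R_+=R_-$ and $2\le k\le N\le N_f+k$, the 2-3 term never
dominates, because $Z_{k,0}/Z_{k-1,1}=O(e^{-2\pi Q(k-1)m})$.
\end{enumerate}
\end{corollary}

In the last two cases the relations of \cite{Amariti} do not describe the
leading behaviour of the full partition function. They still hold, as
limits of single terms of (\ref{exact}).

\subsection{Unequal masses.}

Give the $k$ heavy flavors masses $t_im$, with
$0<t_1=\dots=t_r<t_{r+1}\le\dots\le t_k$. These are the flows of
\cite{KT}, whose study on the partition function was proposed in
\cite{Amariti}. Now
\[
F(y)=-\sgn(y)\sum_i\max(|y|-t_i,0).
\]
There are gauge sectors at $-t_1,0,t_1$, with capacities $r,N_f,r$. Each
of the other $2(k-r)$ heavy chirals is a Higgs sector. By Theorem
\ref{thm}, for $N\le N_f$ the electric vacuum $U(N)_0$ is dual to
\[
U(r)_{r/2}\times U(N_f-N)_0\times U(r)_{r/2},
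\]
with every Higgs sector occupied. The two outer factors give the
monopoles as before. At each remaining wall the matter leaves factors
$\Gamma_h(\mu_j-\mu_l)\Gamma_h(\mu_l-\mu_j)$. These cancel $V$, because
(\ref{diff}) implies
$4\sinh(\pi bx)\sinh(\pi x/b)\,\Gamma_h(x)\Gamma_h(-x)=1$. Only a contact
term is left. So the extra gauge groups of \cite{KT} decouple because
they are completely Higgsed, and this happens for any ratios of the
masses.

\section{The symplectic case.}\label{symp}

We write $Sp(N)$ for the group of rank $r=N/2$. It has $N_f$ fundamentals
and level $k$, with $N_f+k$ even. These three numbers are called $2N_c$,
$2N_f$ and $2k$ in \cite{Amariti}. We introduce a sign $\eta=-1$, and
keep it explicit for use in the next section.

\subsection{Partition functions.}

The partition function is
\begin{equation}\label{ZSp}
Z_N=\frac1{2^rr!}\int_{\cC^r}V(x)\prod_{i=1}^rf(x_i)\,dx_i,\qquad
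f(x)=e^{-i\pi kx^2}\prod_{a=1}^{N_f}\prod_\pm
g\big(\mu_a-\tfrac\omega2\pm x\big).
\end{equation}
Here $V$ is the product of $4\sinh(\pi b\,e\cdot x)\sinh(\pi e\cdot x/b)$
over the positive roots $e$. The function $f$ is of the form (\ref{f}),
with $\lambda=0$ and with two chirals $(q,\mu)=(\mp1,\pm\mu_a)$ for each
$a$. Thus $w=N_f+|k|$. The dual theory has $\widetilde N=w+2\eta-N\ge0$,
with $k$ and $\mu_a$ reversed. Put $s=\sgn k$ and
$v=\frac\omega2(\widetilde N-N)-\sum_a\mu_a$. The identity
\cite{vdB,WY,BCC} is
\begin{equation}\label{dualSp}
Z_N=K\widetilde Z_{\widetilde N},\qquad
K=e^{-i\pi P/2}\,g(v)^{\delta_{k,0}}\prod_{a<a'}g(\mu_a+\mu_{a'}),
\end{equation}
\[
P=k\sum_a(\mu_a^2+c)+\frac c2k(|k|+\eta)-s(v^2+c)
-k(w+2\eta)\Big(\frac{\omega^2}4+c\Big).
\]
We take the case $k=0$ from \cite[\S5.5]{vdB} and derive the others
below.

\subsection{Splitting the partition function.}

For a flow $\mu_a\to\mu_a+u_am$ the function $F$ is odd. We assume that
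the origin is a gauge sector, which means that a light flavor or a
nonzero level survives there. Its capacity $w_0$ is then positive, and it
has the parity of $N_f+k$. The other sectors come in mirror pairs
$\pm\alpha$.

We label the terms by vectors with $N_{-\alpha}=N_\alpha$ and $|\bN|=N$.
The integral $Z_\bN$ has $r_0=\lfloor N_0/2\rfloor$ variables on $\cC_0$
and $N_\alpha$ variables on $\cC_\alpha$ for each $y_\alpha>0$. Its
symmetry factor is $1/(2^{r_0}r_0!\prod_{y_\alpha>0}N_\alpha!)$. Let
$\bw'$ be the vector $\bw$ with $w_0$ replaced by $w_0+2\eta$.

\begin{theorem}\label{thmSp}
For admissible parameters, Proposition \ref{sum} holds for these
integrals, and Theorem \ref{thm} holds with $\bw'$ in place of $\bw$.
\end{theorem}

\begin{proof}
The proof of Proposition \ref{sum} is unchanged. Mirror contours
contribute equally, because the integrand is even in each variable.

The proof of Proposition \ref{limit} also applies. Let $\mathbf y$ list
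the locations of the variables in decreasing order. Every positive root
with $e\cdot\mathbf y>0$ contributes $e^{\pi Q\,e\cdot x}$, up to a
relative error $O(e^{-\delta m})$. The IR theory has a factor $Sp(N_0)$
at the origin. At $y>0$ it has the same factors as before, with the FI
shift $\omega(N_{<y}-N_{>y}-\eta)$. In (\ref{E}) the first two sums are
halved, and the last one becomes $\pi Qm\sum_e e\cdot\mathbf y$.

To obtain (\ref{dualSp}) for $k\ne0$, start from level zero with $|k|$
extra flavors of mass $sm$. The origin is the only sector. In units of
$-i\pi/2$, the difference of the electric and magnetic exponents is
\[
k(w+2\eta)\big(m^2+\tfrac14\omega^2+c\big)+|k|(\widetilde N-N)\omega m .
\]
In the same units the heavy singlets give
\[
k\sum_a\big((\mu_a+sm)^2+c\big)+\tfrac12k(|k|+\eta)(4m^2+c)
-s\big((v-km)^2+c\big).
\]
The second expression minus the first is $P$, as required.

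Lemma \ref{tame} holds with the phase $\frac12\bN\cdot\Phi$. In Lemma
\ref{sep} we only need vectors with $\nu_{-\alpha}=\nu_\alpha$. For
these, $\sum\nu_\alpha y_\alpha=0$ is automatic and $H$ is even. The two
chirals of a flavor contribute equally to the coefficient of $\re\mu_a$.
Its vanishing therefore gives (\ref{H}) for both of them, and the rest of
that proof is the same.

Finally, $\bw'$ has non-negative entries, and $Z_{\bw'}$ is not zero by
(\ref{dual}) and (\ref{dualSp}) at full rank. The case $\widetilde N=0$
then gives $\Phi_*=\frac12\bw'\cdot\Phi$, and Lemma \ref{indep} finishes
the proof as before.
\end{proof}

For the flow with level $-k$, $N_f\ge1$ light flavors and $k$ flavors of
mass $m$, the pairs of vacua are
\begin{equation}\label{Spmap}
Sp(N-2p)_0\times U(p)_{-k/2}\quad\longleftrightarrow\quad
Sp(N_f+2\eta-N+2p)_0\times U(k-p)_{k/2}.
\end{equation}
The pair studied in \cite{Amariti} is $p=0$. Here
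$\sum_ee\cdot\mathbf y=p(N-p-\eta)$. The relative weights are therefore
$e^{-\pi Qm\,p(R+p-1)}$, where $R=N_f(1-\Delta)-N+1+\eta$ is the R-charge
of the IR monopole.

\section{The orthogonal case.}\label{orth}

For $O(N)$ with $N_f$ vectors and integer level $k$ we set $\eta=1$ and
$r=\lfloor N/2\rfloor$. The partition function is (\ref{ZSp}) with the
roots of $so(N)$. When $N$ is odd we multiply it by
\begin{equation}\label{odd}
\tfrac12\prod_ag\big(\mu_a-\tfrac\omega2\big).
\end{equation}
The duality is (\ref{dualSp}), with the product over $a\le a'$.

For $k=0$ this identity follows from the symplectic one, as observed in
\cite{BCC}, through the duplication formula
\[
\Gamma_h(2z)=\Gamma_h(z)\,\Gamma_h(z+\tfrac{ib}2)\,
\Gamma_h(z+\tfrac i{2b})\,\Gamma_h(z+\omega).
\]
One adds two symplectic flavors with $\mu_a+\frac\omega2$ equal to
$\frac{ib}2$ and $\frac i{2b}$. One also adds a flavor with value $0$ if
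$N$ is even, and a flavor with value $\omega$ if $\widetilde N$ is even.
The last two values lie on the boundary of our range of R-charges. They
are reached by dominated convergence, since the double zero of $V$ at
$x_i=0$ cancels the double pole. The factor $\frac12$ in (\ref{odd})
accounts for $\Gamma_h(\frac{ib}2)\Gamma_h(\frac i{2b})=\frac12$.

\begin{theorem}
Theorem \ref{thmSp} holds for $O(N)$ with $\eta=1$, for all parities of
$N$, $N_f$ and $k$.
\end{theorem}

\begin{proof}
The only new ingredient is the factor (\ref{odd}), which we include in
$Z_\bN$. Its square is $f(0)/4$. By (\ref{asym}) it equals
$e^{-i\pi\Theta_0}$ times the same factor for the light flavors, times a
correction $e^\rho$ bounded as in (\ref{local}). It therefore counts as
half an eigenvalue at the origin. This agrees with $N_0=2r_0+1$, so the
phase of $Z_\bN$ is again $\frac12\bN\cdot\Phi$. Every step of the proof
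of Theorem \ref{thmSp} now applies, including the derivation of
(\ref{dualSp}) for $k\ne0$.
\end{proof}

The vacua of the flow from Giveon-Kutasov to Aharony duality are given by
(\ref{Spmap}) with $O$ in place of $Sp$, and the formula for their
weights is unchanged.

\section{Conclusions.}\label{conc}

We have shown that, along a real mass flow, the duality identity of SQCD
splits into one exact identity for each vacuum. The vacua and their
pairing are read from the piecewise linear function (\ref{F}), and each
term has a controlled IR limit. One can therefore follow a duality into
any vacuum, whether or not it dominates the partition function. For the
flow from Giveon-Kutasov to Aharony duality this covers all the vacua and
all ratios of the heavy masses.

Our statements concern partition functions, and they do not prove the
dualities as equivalences of field theories. For symplectic and
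orthogonal groups we have excluded the flows that leave neither matter
nor a CS term at the origin, since condition (a) fails there. We have not
treated tensor matter or quivers. Lemma \ref{indep} does not depend on
the field content, but in those theories the integrand has poles that
couple different eigenvalues. Their residues would have to be added to
Proposition \ref{sum}.

\end{document}
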